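\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Contraction factors of systems of finite type]{Contraction factors of iterated function systems of finite type -- Pisot and Perron numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng asked whether an equicontractive iterated function system of finite type, whose self-similar set is an interval, must have the inverse of a Pisot number as its contraction factor. We show that it need not, by an example with six maps and contraction factor $1/(3+\sqrt3)$.

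More generally, a number is the base of a system of finite type on an interval if and only if it is a Perron number, and all large powers of a Perron number arise from equicontractive systems. On the other hand, the answer to Feng's question is positive when the similarity dimension is at least $2$, and the number $2$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

The finite type condition of Ngai and Wang \cite{NW} singles out a class of overlapping iterated function systems (IFS) that can be analyzed by combinatorial means. Feng \cite{F03,F09} and Hare, Hare and Matthews \cite{HHM} studied equicontractive systems of finite type through their net intervals, characteristic vectors and essential class. Hare, Hare and Simms \cite{HHS} carried these tools over to systems with unequal contraction factors; see \cite{HHR,Ru} for later developments. The theory is most complete when the self-similar set is an interval. In that case, every equicontractive example we have seen in the literature has contraction factor $1/\beta$ with $\beta$ a Pisot number. In this paper, we determine to what extent this is forced.

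For equally spaced translations, it is forced. Following work of Bugeaud \cite{Bu} and of Erd\H{o}s and Komornik \cite{EK}, Akiyama and Komornik \cite{AK} and Feng \cite{F16} proved that if $1<\beta<m+1$, then the IFS $\{(x+j)/\beta:0\le j\le m\}$ is of finite type only when $\beta$ is a Pisot number. At the end of \cite{F16}, Feng asked whether the same conclusion holds for arbitrary translations, provided the self-similar set is an interval. Some such proviso is needed, since the overlapping system $\{\rho x,\ \rho x+\rho(1-\rho),\ \rho x+1-\rho\}$ of Lau and Wang \cite{LW} is of finite type for every small $\rho$. Singular Bernoulli convolutions with non-Pisot parameters have recently been found \cite{CFMZ,OA}, but by the theorem just quoted they are not of finite type. We know of no earlier answer to Feng's question.

We show that the answer is negative. If $g=1/\sqrt3$, then the six maps
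\begin{equation}\label{six}
x\mapsto\frac{x+c}{3+\sqrt3},\qquad c\in\{0,\ 1,\ 1+g,\ 1+2g,\ 1+3g,\ 2+3g\},
\end{equation}
form an IFS of finite type with self-similar set $[0,1]$, although the conjugate $3-\sqrt3$ is greater than one.

In fact, the relevant class is that of the Perron numbers. The absolute values of the contraction factors of an IFS of finite type generate a cyclic group, and we call its generator $\beta>1$ the base. We prove that the bases of systems of finite type with self-similar set $[0,1]$ are exactly the Perron numbers. Moreover, if $\beta$ is a Perron number, then $\beta^{-k}$ is the contraction factor of an equicontractive system of this kind for all large $k$ (Theorem \ref{thm:perron}). Passing to a power cannot be avoided in general.

We also find the amount of overlap at which the Pisot property is forced. If an equicontractive IFS of finite type has contraction factor $1/\beta$, self-similar set $[0,1]$ and at least $\beta^2$ distinct maps, then $\beta$ is a Pisot number (Corollary \ref{cor:two}). No arithmetic assumption is made on the translations. In the other direction, there are arbitrarily large non-Pisot $\beta$ that admit such a system with more than $\beta^2/36$ maps (Example \ref{ex:sharp}). Thus similarity dimension $2$ is the exact threshold.

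Both of our necessary conditions rest on the idea that produces the essential class in \cite{F09,HHS}: a net interval with an extremal neighbour set reappears, unchanged, inside every basic interval. It follows that two overlapping basic intervals must agree on nearly all of their intersection, so that each overlap acts as a period. Our constructions reverse this observation and start from words with many periods.

The rest of the paper is arranged as follows. Section \ref{sec:def} reviews finite type and establishes the property of the essential class that we need. In Section \ref{sec:perron} we prove the characterization by Perron numbers, and in Section \ref{sec:pisot} we show that heavy overlap forces a Pisot number.

Section \ref{sec:ex} is devoted to examples. We first study the system \eqref{six}, and show that all of its self-similar measures are singular although their Fourier transforms vanish at infinity. We then give the family that shows the results of Section \ref{sec:pisot} are sharp.

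\section{Definitions and Basic Properties}\label{sec:def}

\subsection{Systems of finite type}

An IFS will be a finite set of distinct maps
\[
S_j(x)=r_jx+d_j,\qquad j=0,\dots,N,
\]
with $0<|r_j|<1$. It is \textit{equicontractive} if the $r_j$ are equal and positive. We call it \textit{full} if its self-similar set is $[0,1]$, that is, if $\bigcup_jS_j[0,1]=[0,1]$. We say that it has \textit{base} $\beta>1$ if $|r_j|=\beta^{-n_j}$, where the $n_j$ are positive integers with greatest common divisor one. In particular, an equicontractive IFS with contraction factor $\rho$ has base $1/\rho$.

A real algebraic integer $\beta>1$ is a \textit{Perron number} if its other conjugates have modulus less than $\beta$, and a \textit{Pisot number} if they have modulus less than one. The integers $2,3,\dots$ belong to both classes.

For a word $\sigma=(\sigma_1,\dots,\sigma_l)$ on $\{0,\dots,N\}$, put $|\sigma|=l$, $S_\sigma=S_{\sigma_1}\circ\dots\circ S_{\sigma_l}$ and $r_\sigma=\prod_ir_{\sigma_i}$. Let $\sigma^-$ be $\sigma$ without its last letter. Given an IFS with base $\beta$, let $\Lambda_0$ consist of the empty word and let
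\[
\Lambda_n=\{\sigma:|r_\sigma|\le\beta^{-n}<|r_{\sigma^-}|\}\qquad\text{for }n\ge1.
\]
If $\sigma\in\Lambda_n$, then the map $S_\sigma$ and the \textit{basic interval} $S_\sigma[0,1]$ are said to be of \textit{generation} $n$. The maps of generation $n+1$ are obtained from those of generation $n$ by the following \textit{subdivision rule}: a map $S$ whose ratio has absolute value $\beta^{-n}$ is replaced by $S\circ S_0,\dots,S\circ S_N$, and every other map is kept. In the equicontractive case, $\Lambda_n$ is the set of words of length $n$.

\begin{definition}
A full IFS is of \textbf{finite type} if it has a base and the set
\[
\mathcal N=\{S_\sigma^{-1}\circ S_\tau:\ \sigma,\tau\in\Lambda_n,\ n\ge0,\ S_\sigma(0,1)\cap S_\tau(0,1)\ne\emptyset\}
\]
is finite.
\end{definition}

\begin{remark}
For equicontractive systems this is the definition of \cite{F03,F16}. It also agrees with that of \cite{HHS}, where the existence of a base is shown to follow from finite type. Generation $n$ in \cite{HHS} is our generation $mn$, with $m=\max n_j$. This makes no difference, because an overlapping pair of any generation descends in fewer than $m$ steps from an overlapping pair whose generation is a multiple of $m$.
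\end{remark}

\subsection{Net intervals and the essential class}

Fix a full IFS of finite type with base $\beta$. The endpoints of the basic intervals of generation $n$ cut $[0,1]$ into closed intervals, the \textit{net intervals} of generation $n$. Each of these is a union of net intervals of generation $n+1$, called its \textit{children}. If a basic interval meets the interior of a net interval of the same generation, then it contains that net interval.

The \textit{neighbour set} of a net interval $\Delta$ of generation $n$ is the set of maps
\[
V_n(\Delta)=\{S_\sigma:\sigma\in\Lambda_n,\ \Delta\subseteq S_\sigma[0,1]\},
\]
and its \textit{normalized length} is $\beta^n|\Delta|$.

\begin{definition}
Net intervals $\Delta$ and $\Delta'$, of generations $n$ and $n'$, have the same \textbf{characteristic vector} if there is a map $f(x)=\pm\beta^{n-n'}x+c$ with
\[
f(\Delta)=\Delta'\quad\text{and}\quad V_{n'}(\Delta')=\{f\circ S:S\in V_n(\Delta)\}.
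\]
\end{definition}

Up to reflection, this is the reduced characteristic vector of \cite{HHS}. The next lemma is essentially contained in \cite[Section 2]{HHS}.

\begin{lemma}\label{lem:cv}
There are finitely many characteristic vectors. The characteristic vector of a net interval determines its normalized length and the number of its children that have each characteristic vector.
\end{lemma}

\begin{proof}
Let $S\in V_n(\Delta)$. Then $S^{-1}\circ S'\in\mathcal N$ for all $S'\in V_n(\Delta)$, and each endpoint of $S^{-1}(\Delta)$ is of the form $h(0)$ or $h(1)$ with $h\in\mathcal N$. The ratio of $S$, multiplied by $\beta^n$, also lies in a finite set. This proves the first claim.

The maps of generation $n+1$ whose basic intervals meet the interior of $\Delta$ all come from $V_n(\Delta)$ by the subdivision rule, and they determine the children of $\Delta$ and their neighbour sets. Since the rule commutes with $f$, the second claim follows.
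\end{proof}

\begin{notation}
Among the net intervals of positive generation, choose one with the largest possible number of neighbours. Denote it by $\Delta^*$ and its generation by $q$.
\end{notation}

The following is the form in which we will use the essential class argument of \cite{F09,HHS}.

\begin{lemma}\label{lem:sat}
Let $\tau$ be any word, with $|r_\tau|=\beta^{-m}$. Then $S_\tau(\Delta^*)$ is a net interval of generation $m+q$, and its neighbour set is $\{S_\tau\circ S:S\in V_q(\Delta^*)\}$.
\end{lemma}

\begin{proof}
If $\sigma\in\Lambda_q$, then $\tau\sigma\in\Lambda_{m+q}$. Hence $S_\tau(\Delta^*)$ is a union of net intervals of generation $m+q$, and each of these has all the maps $S_\tau\circ S$, $S\in V_q(\Delta^*)$, as neighbours. By maximality, it has no others. Thus every basic interval of generation $m+q$ that meets the interior of $S_\tau(\Delta^*)$ contains $S_\tau(\Delta^*)$. In particular, no endpoint of such an interval lies in that interior.
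\end{proof}

\section{Finite Type and Perron Numbers}\label{sec:perron}

The goal of this section is the following characterization.

\begin{theorem}\label{thm:perron}
For a real number $\beta>1$, the following are equivalent:
\begin{enumerate}
\item $\beta$ is a Perron number;
\item $\beta$ is the base of a full IFS of finite type;
\item for every sufficiently large integer $k$, there is a full, equicontractive IFS of finite type with contraction factor $\beta^{-k}$.
\end{enumerate}
\end{theorem}

This may be compared with Lind's theorem \cite{Li} that the Perron numbers are the spectral radii, other than one, of primitive integer matrices.

\subsection{A necessary condition}

The necessity of (1) is a Perron--Frobenius argument of a familiar kind; see \cite{La} for a related statement about Delone sets.

\begin{proposition}\label{prop:nec}
The base of a full IFS of finite type is a Perron number.
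\end{proposition}

\begin{proof}
Let $\Delta$ be any net interval and choose a word $\tau_0$ with $S_{\tau_0}[0,1]\subseteq\Delta$. Since $\gcd(n_j)=1$, for every large $m$ there is an extension $\tau$ of $\tau_0$ with $|r_\tau|=\beta^{-m}$. By Lemma \ref{lem:sat}, in every sufficiently late generation $\Delta$ has a descendant with the same characteristic vector as $\Delta^*$.

Let $\Omega$ be the set of characteristic vectors of $\Delta^*$ and its descendants; this is the essential class. For $\alpha,\alpha'\in\Omega$, let $A(\alpha,\alpha')$ be the number of children with vector $\alpha'$ of a net interval with vector $\alpha$. By the previous paragraph, the integer matrix $A$ is primitive. As a net interval is tiled by its children, the positive vector $\ell$ of normalized lengths satisfies $A\ell=\beta\ell$. Hence $\beta$ is the Perron--Frobenius eigenvalue of $A$. Its other conjugates are also eigenvalues of $A$, so they have smaller modulus.
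\end{proof}

\subsection{Chains and borders}

Next we give a sufficient condition for finite type that makes no reference to the conjugates of the base.

\begin{definition}
Let $G$ be a finite subset of $(0,1)$. A sequence $J_0,\dots,J_M$ of non-degenerate closed intervals is a \textbf{$G$-chain} if, for each $i\ge1$, either
\begin{enumerate}
\item[(a)] $J_i$ begins where $J_{i-1}$ ends, or
\item[(b)] $J_i=J_{i-1}+g|J_{i-1}|$ for some $g\in G$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:chain}
Let $\{S_j\}_{j=0}^N$ be a full IFS with base $\beta$ and positive contraction factors. Suppose the intervals $I_j=S_j[0,1]$, $j=0,\dots,N$, form a $G$-chain, and that for each $g\in G$ there is some $m=m(g)\in\{1,\dots,N\}$ such that
\begin{equation}\label{period}
I_{m+l}=I_l+g\qquad\text{for }0\le l\le N-m.
\end{equation}
Then the IFS is of finite type.
\end{proposition}

\begin{proof}
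We claim that for each $n$ the distinct basic intervals of generation $n$ can be listed as a $G$-chain. This is trivial for $n=0$. Assume that $J_0,\dots,J_M$ is such a list for generation $n$. If $J_i=S_\sigma[0,1]$ has length $\beta^{-n}$, let $C_i$ be the sequence $(S_\sigma(I_0),\dots,S_\sigma(I_N))$. Otherwise, let $C_i$ be the one-term sequence $(J_i)$. Each $C_i$ is a $G$-chain with union $J_i$, and the basic intervals of generation $n+1$ are the terms of $C_0,\dots,C_M$.

By induction on $i$, we build a $G$-chain that ends with $C_i$ and whose terms are precisely those of $C_0,\dots,C_i$. Start with $C_0$. If the step from $J_{i-1}$ to $J_i$ is of type (a), append $C_i$. If it is of type (b), then $J_{i-1}$ and $J_i$ have the same length. When this length is less than $\beta^{-n}$, append $J_i$. When it equals $\beta^{-n}$, equation \eqref{period} shows that the first $N-m+1$ terms of $C_i$ are the last $N-m+1$ terms of $C_{i-1}$, and we append the remaining $m$ terms of $C_i$. This proves the claim.

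Along a $G$-chain, both the left and the right endpoints increase. Hence, if the interiors of two terms intersect, then all the steps between them are of type (b). It follows that each element of $\mathcal N$ is a translation by $\pm t$, where $t<1$ is a (possibly empty) sum of elements of $G$. There are only finitely many such sums.
\end{proof}

In the equicontractive case, this criterion is conveniently stated in terms of words.

\begin{notation}
For a word $W=(w_1,\dots,w_N)$ whose letters are positive real numbers, let $\|W\|=w_1+\dots+w_N$. A \textit{border} of $W$ is a shorter word, possibly empty, that is both a prefix and a suffix of $W$. If the letters lie in $(0,1]$ and $B=\|W\|+1$, we let $\Phi_W$ be the equicontractive IFS
\[
S_j(x)=\frac{x+w_1+\dots+w_j}{B},\qquad j=0,\dots,N.
\]
This IFS is full.
\end{notation}

\begin{corollary}\label{cor:border}
Suppose that for each letter $g<1$ of $W$ there is a border $P$ of $W$ with
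\begin{equation}\label{border}
B(1-g)=\|P\|+1.
\end{equation}
Then $\Phi_W$ is of finite type.
\end{corollary}

\begin{proof}
Let $G$ be the set of letters of $W$ that are less than one, so the intervals $I_j$ form a $G$-chain. Suppose the border $P$ associated with $g$ has $N-m$ letters. Then $w_{m+l}=w_l$ for $1\le l\le N-m$, and
\[
w_1+\dots+w_m=B-1-\|P\|=Bg.
\]
These two facts give \eqref{period}.
\end{proof}

\subsection{Realizing a Perron number}

It remains to choose the letters. For this we adapt the cone argument of Lind \cite{Li}. The additional requirement here is that the numbers $o_j$, which will be the lengths of the overlaps, should increase geometrically. This will allow the corresponding borders to be nested.

\begin{lemma}\label{lem:letters}
Let $\beta$ be an irrational Perron number and let $R=\mathbb Z[\beta]$. There are $o_1,\dots,o_s\in R\cap(0,1/2)$, with $o_{j+1}>2o_j$, such that the alphabet
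\[
\mathcal A=\{1,\ 1-o_1,\ \dots,\ 1-o_s\}
\]
has the following property. If $u,v\in R$ and $u>0$, then for all large $k$ there is a word $V$ on $\mathcal A$ with $\|V\|=\beta^ku+v$.
\end{lemma}

\begin{proof}
Let $d\ge2$ be the degree of $\beta$. For $x\in R$, let $x^*\in\mathbb R^{d-1}$ be the vector given by the other real and complex places of $\mathbb Q(\beta)$. Then $x\mapsto(x,x^*)$ maps $R$ onto a lattice in $\mathbb R^d$. Also, $R$ is a dense subgroup of $\mathbb R$. For each $\eta>0$, the set $R_\eta=R\cap(0,\eta)$ therefore has two properties.
\begin{enumerate}
\item[(i)] $R_\eta$ generates the group $R$. Indeed, by density each positive element of $R$ is a sum of elements of $R_\eta$.
\item[(ii)] Each $y\in\mathbb R^{d-1}$ is within a distance $C_\eta$ of $\{x^*:x\in R_\eta\}$. To see this, take a lattice point $(x,x^*)$ within a bounded distance of $(0,y)$. By density, $x$ can be moved into $(0,\eta)$ by adding an element from a fixed finite subset of $R$.
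\end{enumerate}

We choose positive elements $o$ of $R$ one at a time, the first less than $1/2$ and each of the others less than half of its predecessor. By (ii), the first $2(d-1)$ can be chosen so that the directions of the vectors $(1-o)^*$ are as close as we like to those of the standard basis vectors and their negatives. The non-negative linear combinations of these vectors then fill $\mathbb R^{d-1}$. After that, as long as $1$ and the elements chosen so far generate a proper subgroup of $R$, we use (i) to choose the next element outside this subgroup. Since $R\cong\mathbb Z^d$, the process stops. Label the chosen elements $o_1<\dots<o_s$.

The vector $-\sum_{a\in\mathcal A}a^*$ is a non-negative combination of the $a^*$. Hence there are $t_a>0$ with $\sum_{a\in\mathcal A} t_aa^*=0$, and after rescaling we may assume $\sum t_aa=1$. Further, since $\mathcal A$ generates the free abelian group $R$, there are homomorphisms $c_a:R\to\mathbb Z$ with $y=\sum c_a(y)a$ for all $y\in R$. Each $c_a(y)$ is a linear function of $(y,y^*)$.

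Given $u$ and $v$, put
\[
m_a=\lfloor t_a\beta^ku\rfloor\quad\text{and}\quad y=\beta^ku+v-\sum_{a\in\mathcal A}m_aa\in R.
\]
As $k\to\infty$, we have $y=O(1)$ and $y^*=(\beta^ku)^*+O(1)$. The latter is $o(\beta^k)$ because $\beta$ is a Perron number, and so $c_a(y)=o(\beta^k)$. Consequently, for large $k$ all the coefficients in
\[
\beta^ku+v=\sum_{a\in\mathcal A}(m_a+c_a(y))\,a
\]
are positive integers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perron}]
Proposition \ref{prop:nec} shows that (2) implies (1). If (3) holds, the same proposition shows that $\beta^k$ is a Perron number for all large $k$. Thus $\beta$ is an algebraic integer, and any conjugate $\gamma$ with $|\gamma|\ge\beta$ satisfies $\gamma^k=\beta^k$ for two consecutive values of $k$. Hence $\gamma=\beta$, which proves (1).

Now assume (1). If $\beta$ is an integer, the systems $\{(x+j)/\beta^k:0\le j<\beta^k\}$ give both (2) and (3). Otherwise, take $o_1,\dots,o_s$ and $\mathcal A$ from Lemma \ref{lem:letters}, and put $o_{s+1}=1$ and $B=\beta^k$. For every large $k$, there are words $P_1,V_1,\dots,V_s$ on $\mathcal A$ with
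\[
\|P_1\|=Bo_1-1\quad\text{and}\quad\|V_j\|=B(o_{j+1}-2o_j)+1.
\]
Define
\[
P_{j+1}=P_jV_jP_j\quad\text{for }j=1,\dots,s,\qquad W=P_{s+1}.
\]
By induction, $\|P_j\|=Bo_j-1$ for all $j$. In particular, $\|W\|=B-1$. Each of $P_1,\dots,P_s$ is a border of $W$, and $P_j$ satisfies \eqref{border} for the letter $g=1-o_j$. By Corollary \ref{cor:border}, $\Phi_W$ is a full IFS of finite type with contraction factor $\beta^{-k}$. This proves (3).

For (2) we alter the middle of $W$. For large $k$, there is a word $V'$ on $\mathcal A$ with $\|V'\|=B(1-2o_s)-\beta$. Take $V_s$ to be $V'$ followed by the two letters $1,\beta$. This does not change $\|V_s\|$. Write $W=P_sV_sP_s=(w_1,\dots,w_N)$ and let $I_j$ be the interval with left endpoint $(w_1+\dots+w_j)/B$ and length $1/B$, with one exception: if $w_{j+1}=\beta$, we give $I_j$ length $\beta/B$.

The exceptional interval is joined to both of the adjacent intervals by steps of type (a). Thus $I_0,\dots,I_N$ is a $G$-chain with union $[0,1]$, where $G=\mathcal A\setminus\{1\}$. If $P_s$ has $L$ letters, the exceptional interval is not among the first $L+1$ or the last $L+1$ intervals, so \eqref{period} holds just as in Corollary \ref{cor:border}. By Proposition \ref{prop:chain}, the increasing affine maps of $[0,1]$ onto the $I_j$ form a full IFS of finite type. Its contraction factors are $\beta^{-k}$ and $\beta^{-(k-1)}$, so its base is $\beta$.
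\end{proof}

\begin{remark}
One cannot always take $k=1$ in (3). If a full, equicontractive IFS of finite type has base $\beta<2$, then its first and last maps already form a full IFS of finite type, and so $\beta$ is a Pisot number by \cite{F16}. We do not determine the least admissible $k$ for a given Perron number.
\end{remark}

\section{Heavy Overlap and Pisot Numbers}\label{sec:pisot}

Throughout this section, $S_j(x)=\rho x+d_j$, $j=0,\dots,N$, is a full, equicontractive IFS of finite type with $d_0=0$, and $\beta=1/\rho$.

\subsection{Overlaps as periods}

\begin{notation}
Let $J$ be the interior of $\Delta^*$. For $n\ge q$, put
\[
E_n=\{S_\sigma(0):|\sigma|=n\}\quad\text{and}\quad U_n=\bigcup_{|u|\le n-q}S_u(J).
\]
\end{notation}

We first show that $U_n$ is nearly all of $[0,1]$.

\begin{lemma}\label{lem:porous}
There is some $\theta<1$ such that, for all large $n$, the set $[0,1]\setminus U_n$ can be covered by intervals that each have length at least $\rho^n$ and have total length at most $\theta^n$.
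\end{lemma}

\begin{proof}
Fix an integer $M\ge4/(\rho|J|)$. Let $I\subseteq[0,1]$ be a closed interval of length $r\ge2\rho^{n-q-1}$, and choose $m$ with $\rho r/2<\rho^m\le r/2$. Then $m\le n-q$. A basic interval $S_u[0,1]$ of generation $m$ that contains the midpoint of $I$ lies in $I$. The open interval $S_u(J)\subseteq U_n$ has length greater than $2r/M$. Thus, when $I$ is cut into $M$ equal closed intervals, one of them lies in $U_n$.

Let $i$ be the largest integer with $M^{-i}\ge2\rho^{n-q-1}$. Repeating this argument $i$ times, starting from $[0,1]$, we cover $[0,1]\setminus U_n$ by $(M-1)^i$ intervals of length $M^{-i}\ge\rho^n$. As $i$ grows linearly with $n$, the lemma follows.
\end{proof}

On the set $U_n$, each overlap is a period of $E_n$.

\begin{lemma}\label{lem:period}
Let $n\ge q$.
\begin{enumerate}
\item For every word $\tau$, we have $E_{|\tau|+n}\cap S_\tau(U_n)\subseteq S_\tau(E_n)$.
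\item Suppose $\tau$ and $\tau'$ are words of equal length with $S_{\tau'}(x)=S_\tau(x+\delta)$ for all $x$. If $x\in E_n$, $y\in U_n$ and $y=x\pm\delta$, then $y\in E_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $|\omega|=|\tau|+n$ and $S_\omega(0)\in S_{\tau u}(J)$, where $|u|\le n-q$. Write $\omega=\omega'\omega''$ with $|\omega'|=|\tau u|+q$. By Lemma \ref{lem:sat}, $S_{\tau u}(\Delta^*)$ is a net interval of generation $|\omega'|$. Since $S_{\omega'}[0,1]$ meets its interior, $S_{\omega'}$ is one of its neighbours. The same lemma now gives $S_{\omega'}=S_{\tau u\sigma}$ for some word $\sigma$ of length $q$. Hence
\[
S_\omega(0)=S_\tau(S_{u\sigma\omega''}(0))\in S_\tau(E_n).
\]

(2) If $y=x+\delta$, then $S_\tau(y)=S_{\tau'}(x)$ belongs to $E_{|\tau|+n}\cap S_\tau(U_n)$, so $y\in E_n$ by (1). If $y=x-\delta$, exchange $\tau$ and $\tau'$.
\end{proof}

\subsection{A sufficient condition for the Pisot property}

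A period $\delta$ on $[0,1]$ gives a period $\rho\delta$ on $[0,\rho]$. If $\delta+\rho\delta\le\rho$, there is room to combine the two periods into a rotation, as in the theorem of Fine and Wilf \cite{FW}. We will follow an orbit of this rotation under a Galois conjugation.

\begin{theorem}\label{thm:pisot}
Suppose there are words $\tau$ and $\tau'$ of the same length $m$ with
\[
0<S_{\tau'}(0)-S_\tau(0)\le\frac{\rho^m}{\beta+1}.
\]
Then $\beta$ is a Pisot number.
\end{theorem}

\begin{proof}
Put $\delta=\beta^m(S_{\tau'}(0)-S_\tau(0))$, so that $S_{\tau'}(x)=S_\tau(x+\delta)$. By hypothesis, the interval $Y=[0,\delta+\rho\delta)$ is contained in $[0,\rho]$. Define $T:Y\to Y$ by
\[
Tx=\begin{cases}x+\rho\delta&\text{if }x<\delta,\\ x-\delta&\text{if }x\ge\delta.\end{cases}
\]
When the endpoints of $Y$ are identified, $T$ is a rotation. We claim that, for $n>q$,
\begin{equation}\label{step}
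\text{if }x\in E_n\cap Y\text{ and }x,Tx\in\rho U_{n-1},\text{ then }Tx\in E_n.
\end{equation}
Note that $\rho U_{n-1}=S_0(U_{n-1})\subseteq U_n$. Thus if $Tx=x-\delta$, the claim follows from Lemma \ref{lem:period}(2). Suppose instead that $Tx=x+\rho\delta$. Lemma \ref{lem:period}(1), applied to the one-letter word $0$, gives $\beta x\in E_{n-1}$. As $\beta x+\delta\in U_{n-1}$, part (2) gives $\beta x+\delta\in E_{n-1}$. Hence $Tx\in S_0(E_{n-1})\subseteq E_n$, and \eqref{step} is proved.

Next, let $n$ be large and put $K=n^2$. By Lemma \ref{lem:porous}, the set $Y\setminus\rho U_{n-1}$ can be covered by intervals of length at least $\rho^n$ and of total length at most $\theta^{n-1}$. The preimage under $T^i$ of a subinterval of $Y$ consists of at most two intervals, with the same total length. Hence the closed $\rho^n$-neighbourhood of
\[
Z=\bigcup_{i=0}^KT^{-i}(Y\setminus\rho U_{n-1})
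\]
has measure at most $5(K+1)\theta^{n-1}$. For large $n$, there is therefore a point $t\in Y$ outside this neighbourhood. Since the IFS is full, there is some $x\in E_n$ with $t-\rho^n\le x\le t$. Then $x\in Y\setminus Z$, and repeated use of \eqref{step} shows that $T^Kx\in E_n$.

We can write
\[
T^Kx-x=(a\rho-b)\delta,
\]
where $a$ and $b$ are non-negative integers with $a+b=K$. Both points lie in $Y$, so $|a\rho-b|<2$, and it follows that $a>K/2-1$.

By Proposition \ref{prop:nec}, $\beta$ is an algebraic integer. Assume it has a conjugate $\gamma\ne\beta$ with $|\gamma|\ge1$. Let $H$ be the $\mathbb Q(\beta)$-vector space spanned by $d_0,\dots,d_N$; it contains $\delta$ and all the sets $E_n$. Choose a $\mathbb Q(\beta)$-linear map $H\to\mathbb Q(\beta)$ that takes $\delta$ to $1$, and compose it with the embedding that takes $\beta$ to $\gamma$. This gives an additive map $\lambda:H\to\mathbb C$, independent of $n$, with
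\[
\lambda(\delta)=1\quad\text{and}\quad\lambda(\rho h)=\gamma^{-1}\lambda(h)\text{ for all }h\in H.
\]
Each point of $E_n$ has the form $\sum_{i=0}^{n-1}\rho^id_{\sigma_{i+1}}$. As $|\gamma|\ge1$, we have $|\lambda|\le Cn$ on $E_n$, where $C=\max_j|\lambda(d_j)|$. Therefore
\[
2Cn\ge|\lambda(T^Kx-x)|=|a\gamma^{-1}-b|\ge\Big(\frac{n^2}2-1\Big)|\gamma^{-1}-\rho|-2.
\]
This is false for large $n$, so $\beta$ is a Pisot number.
\end{proof}

\begin{corollary}\label{cor:two}
If a full, equicontractive IFS of finite type has contraction factor $1/\beta$ and at least $\beta^2$ maps, that is, if its similarity dimension is at least $2$, then $\beta$ is a Pisot number.
\end{corollary}

\begin{proof}
The $N+1\ge\beta^2$ distinct numbers $d_j$ lie in $[0,1-\rho]$. Hence two of them differ by at most $(1-\rho)/(\beta^2-1)=\rho/(\beta+1)$, and Theorem \ref{thm:pisot} applies with $m=1$.
\end{proof}

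\begin{remark}
Feng \cite{F16} proved that a full, equicontractive IFS that satisfies the weak separation condition is of finite type. Thus the results of this section also hold under that condition.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{A system of six maps}

Let $\beta=3+\sqrt3$, $\rho=1/\beta$, $g=1/\sqrt3$ and
\[
W=(1,g,g,g,1).
\]
Then $\|W\|+1=\beta$, and $\Phi_W=\{S_0,\dots,S_5\}$ is the IFS \eqref{six}.

\begin{theorem}\label{thm:six}
The IFS \eqref{six} is full and of finite type, and its base is not a Pisot number. For every choice of probabilities $p_0,\dots,p_5>0$, the self-similar measure $\mu=\sum_jp_j\,\mu\circ S_j^{-1}$ is singular and its Fourier transform tends to zero at infinity.
\end{theorem}

\begin{proof}
The one-letter word $P=(1)$ is a border of $W$, and $\beta(1-g)=2=\|P\|+1$. Hence the IFS is of finite type by Corollary \ref{cor:border}. The conjugate $3-\sqrt3$ of $\beta$ is greater than one.

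We turn to singularity. Let $D=[1-g,g]$, and for a map $S$ of generation $n$ put $w(S)=\sum p_{\sigma_1}\cdots p_{\sigma_n}$, the sum being over the words with $S_\sigma=S$. The basic intervals of generation $n$ form a $\{g\}$-chain, so $S[0,1]$ is the only one that meets the interior of $S(D)$. As $\mu$ has no atoms, it follows that
\begin{equation}\label{private}
\mu(S(I))=w(S)\mu(I)\qquad\text{for every interval }I\subseteq D.
\end{equation}
Suppose $\mu$ is not singular. Choose a Lebesgue point $x$ of its absolutely continuous part at which the density is positive and the singular part has derivative zero. Apply \eqref{private} to maps $S$ of generation $n$ with $x\in S[0,1]$, and let $n\to\infty$. This gives $\mu(I)/\mu(D)=|I|/|D|$ for every interval $I\subseteq D$. Using \eqref{private} again, we see that $w(S)=\rho^n$ whenever $S$ is of generation $n$ and $S(D)\subseteq D$.

Now $\beta D=[2,1+3g]$, and one checks that $S(D)\subseteq D$ for the four maps
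\[
S_2,\qquad S_3,\qquad S_2\circ S_4=S_3\circ S_0,\qquad S_2\circ S_5=S_3\circ S_1.
\]
Therefore
\[
p_2=p_3=\rho\quad\text{and}\quad p_2p_4+p_3p_0=p_2p_5+p_3p_1=\rho^2.
\]
These equations give $1=\sum p_j=4\rho$, which is false.

The last statement follows from Salem's argument \cite{Sa}. Write $\langle t\rangle$ for the distance from $t$ to $\mathbb Z$. Since $S_1(0)-S_0(0)=\rho$, the product formula for $\widehat\mu$ gives
\[
|\widehat\mu(\xi)|\le\exp\Big(-c\sum_{i\ge1}\langle\xi\rho^i\rangle^2\Big)
\]
for some $c>0$. Suppose the sum stays bounded along a sequence $\xi_l=t_l\beta^{m_l}\to\infty$, with $m_l\in\mathbb N$ and $t_l\in[1,\beta]$. Any limit point $t$ of $(t_l)$ then satisfies $\sum_{n\ge0}\langle t\beta^n\rangle^2<\infty$. By Pisot's theorem (see \cite{Sa}), the convergence of this series for some $t\ge1$ implies that $\beta$ is a Pisot number, a contradiction.
\end{proof}

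\begin{remark}
This IFS has five characteristic vectors. Vectors $1,2,3,4$ have one neighbour $S$, and correspond to the images under $S$ of $[0,1]$, $[0,g]$, $[1-g,1]$ and $[1-g,g]$ respectively. Vector $5$ corresponds to the intersection of two overlapping basic intervals. The children are
\begin{gather*}
1\to1,2,5,4,5,4,5,3,1;\qquad 2\to1,2,5,4,5,4;\\
3\to4,5,4,5,3,1;\qquad4\to4,5,4;\qquad5\to5,3,2,5.
\end{gather*}
All five vectors lie in the essential class.
\end{remark}

\subsection{Systems with many maps}

Our final example shows that Theorem \ref{thm:pisot} and Corollary \ref{cor:two} are sharp, apart from constant factors.

\begin{example}\label{ex:sharp}
Let $k$ be an odd positive integer and put
\begin{align*}
F(t)&=t^3-(6k+6)t^2+(12k+6)t-6k\\
&=t(t-1)(t-k)-(5t-6)((k+1)t-k).
\end{align*}
This polynomial is irreducible, by Eisenstein's criterion at the prime $2$. Since $F(6k+4)<0<F(6k+5)$, it has a root $\beta\in(6k+4,6k+5)$. Since $F(1)=1$ and $F(2)=-6k-4$, it has another root in $(1,2)$. Thus $\beta$ is not a Pisot number.

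Define
\[
g=1-\frac2\beta,\qquad L=2+3g=\frac{5\beta-6}{\beta},\qquad\delta=\frac{L}{\beta-k}.
\]
Then $0<g<1$ and $0<\delta<6/\beta<1$. Let $Q_0=(1,g,g,g,1)$, let $Q$ be $Q_0$ followed by $k$ copies of the letter $\delta$, and let $W=Q^kQ_0$. We have $\|Q\|=L+k\delta=\beta\delta$, and the equation $F(\beta)=0$ gives
\[
\|W\|=k\beta\delta+L=\frac{(5\beta-6)((k+1)\beta-k)}{\beta(\beta-k)}=\beta-1.
\]
The border $(1)$ satisfies \eqref{border} for the letter $g$. The border $Q^{k-1}Q_0$ satisfies it for the letter $\delta$, as $\|Q^{k-1}Q_0\|+1=\beta-\beta\delta$. By Corollary \ref{cor:border}, $\Phi_W$ is a full IFS of finite type with contraction factor $1/\beta$.

Two of its basic intervals of generation one are translates of each other by $\delta$ times their length. Hence the factor $1/(\beta+1)$ in Theorem \ref{thm:pisot} cannot be replaced by $6/\beta$. The number of maps is
\[
k(k+5)+6=(k+2)(k+3)>\beta^2/36,
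\]
so the similarity dimension tends to $2$ as $k\to\infty$. Consequently, Corollary \ref{cor:two} is false if $2$ is replaced by any smaller number.
\end{example}

\end{document}
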